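\documentclass[final,3p]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bv}{\mathbf m}
\newcommand{\bA}{\mathbf A}
\newcommand{\bN}{\mathbf N}
\newcommand{\bX}{\mathbf X}

\begin{document}

\begin{frontmatter}

\title{Recognizing envelopes of congruent rotational cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surface can be flank milled exactly by a conical tool only if it is an envelope of congruent cones of revolution. Skopenkov, Bo, Barto\v{n}, and Pottmann characterized such envelopes by a nonlinear system of PDEs, and recovered the cones by integrating a vector field. We give a shorter, self-contained proof of their theorem. It follows a single explicit circle of normals, along which the obstruction to the existence of a cone satisfies a scalar linear homogeneous ODE and therefore vanishes. The solution of the system is neither differentiated nor integrated. Two examples mark the limits of the statement.
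\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec-intro}

In flank milling, a rotating tool touches the workpiece along a curve and leaves behind the envelope of its positions. For a conical tool, this raises the question of which surfaces are enveloped by congruent cones of revolution. Skopenkov, Bo, Barto\v{n}, and Pottmann~\cite{SBBP} answered it as follows. They encode the tangent planes of a surface by a function $f(x,y)$ and write down three polynomial equations in two unknowns $u,v$, with coefficients built from the derivatives of $f$. For an envelope, the equations have a common solution at each point. Conversely, a continuous field of nonmultiple solutions yields a tangent cone through each point.

The converse is the harder part, and our approach to it is this. A solution at \emph{one} point already tells which circle the normals of the desired cone must run through. So we go along that circle and watch the left-hand sides $e_1(t),e_2(t),e_3(t)$ of the three equations. The first one stays zero, and the third one is the derivative of the second. Near a nonmultiple common solution, the third one is also a linear combination of the first two. Hence
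\[
\dot e_2=\lambda e_2,\qquad e_2(0)=0,
\]
and $e_2$ vanishes. This says exactly that the tangent planes along the circle share a point, which is the vertex of the cone.

\subsection{Contributions and overview}

The contribution of this note is a simpler proof of the main result of~\cite{SBBP}, Theorem~16 there and Theorem~\ref{th-main} here.\footnote{All numbers in, and comments on, \cite{SBBP} refer to the arXiv version of January 2020.} The original proof makes the solution field $C^1$ by the implicit function theorem and integrates it by the Picard--Lindel\"of theorem. It then differentiates two of the equations along the unknown integral curve, identifies a Jacobian in the result, and deduces that the curve is a circle. Finally, it lifts the circle to a conic by a contact order argument and translates conics into cones. We replace the construction and identification of the curve by the linear equation above, and pass to the cone directly, without conics or contact order. No result of~\cite{SBBP} is used.

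Section~\ref{sec-planes} expresses tangency with a cone as an ODE along a circle. Section~\ref{sec-circles} derives the system and contains the key step (Proposition~\ref{prop-key}). Section~\ref{sec-main} assembles the theorem and discusses two details of its original wording: a misprinted coefficient in the Jacobian, and the status of the vertex. Section~\ref{sec-examples}, which is not needed for the proof, shows by examples why these details must be read as we read them. Section~\ref{sec-conclusion} concludes.

\subsection{Previous work}

\textbf{Geometry.} The model for results of this kind is the Monge--Cayley--Salmon theorem: a surface having third order contact with a line at each point is ruled; see~\cite{Katz}. The usual proof integrates the asymptotic directions and shows that the resulting curves are straight~\cite[\S8]{Kollar}, and~\cite{SBBP} carries this scheme over to cones. Guth and Zahl~\cite{GZ} extend the theorem to algebraic curves on algebraic surfaces. Uljarevi\'c~\cite{Ul} treats polynomial curves on analytic submanifolds. Like us, he moves points along the osculating curves themselves, but he argues through the swept volume. These results do not cover the $C^4$ setting considered here.

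The closest work is~\cite{SBBP}, which contains the only earlier proof that we know. From it we take the plane coordinates, which come from Laguerre geometry~\cite{PP}, the parametrization of circles, and the system itself. The equation $\dddot z+\dot z=0$, the observation that the third equation is the derivative of the second along a circle, and a linear system for the vertex also occur there. The two devices in our key step are classical: Hadamard's lemma, and Darboux's criterion that the zero set of a function $e$ is invariant under a flow if $\dot e=\lambda e$.

\textbf{CNC machining.} Approximation of free-form surfaces by envelopes of conical tools is studied in~\cite{BBP}. For the direct problem of computing the envelope of a cone under a given motion, see~\cite{MSV} and the references there.

\section{Cones tangent to a surface, in plane coordinates}\label{sec-planes}

In this section we turn the geometric question into one about a function restricted to a circle.

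\subsection*{Technical conventions}

Fix $0<\theta<\pi/2$. The \emph{cone} with vertex $\bv$, unit axis vector $\ba$, and \emph{opening angle} $\theta$ is the union of the lines through $\bv$ that make the angle $\theta$ with the axis. Its tangent planes are the planes through $\bv$ having a unit normal $\bn$ on the \emph{normal circle} $\ba\cdot\bn=\sin\theta$. Such a plane \emph{touches} the cone at all points of one ruling, namely the line through $\bv$ orthogonal to $\bn$ and $\ba\times\bn$.

A \emph{surface} is an embedded oriented $C^2$ surface in $\R^3$; unlike~\cite{SBBP}, we do not require the embedding to be proper. A cone is \emph{tangent to a surface along a curve} if the curve is continuous, nonconstant, lies in the surface, and at each of its points the tangent plane of the surface touches the cone. By continuity, we can and do choose the sign of $\ba$ so that the normals of the surface along the curve lie on the normal circle.

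\subsection*{Coordinates of planes}

An oriented plane $\bn\cdot\bX+h=0$ with unit normal $\bn\ne(0,0,-1)$ gets the coordinates $(x,y,z)=(n_1,n_2,h)/(1+n_3)$. Thus $p=(x,y)$ is the stereographic projection of $\bn$ from $(0,0,-1)$. Multiplied by $2/(1+n_3)$, the equation of the plane becomes
\[
\bN(p)\cdot\bX+2z=0,\qquad\text{where}\quad \bN(p)=(2x,\,2y,\,1-|p|^2)=(1+|p|^2)\,\bn .
\]
The standing assumption of~\cite{SBBP} is the following.

\smallskip\noindent
\textbf{Condition (*)} The Gaussian curvature of the surface $\Phi$ is nowhere zero, $(0,0,-1)$ is not among its oriented normals, and the coordinates of its tangent planes fill the graph of a $C^4$ function $f$ on an open disk $D\subset\R^2$.
\smallskip

Nonzero curvature makes the Gauss map a local $C^1$ diffeomorphism. So near each of its points, $\Phi$ has a $C^1$ parametrization $\br(p)$ whose tangent plane at $\br(p)$ is $\bN(p)\cdot\bX+2f(p)=0$. Each $p\in D$ occurs in this way.

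\subsection*{Circles of normals}

Identify $\R^2$ with $\mathbb C$. A point $p=(x,y)\in D$ and a vector $w=(u,v)\ne0$ define the circle through $p$ with center $c=p+w$. We put
\begin{equation}\label{eq-circle}
w(t)=e^{it}w,\qquad p(t)=c-w(t),\qquad z(t)=f(p(t)),
\end{equation}
and write $\bn(t)$ for the unit vector along $\bN(p(t))$. The following equation forces $w\ne 0$.

\begin{proposition}\label{prop-angle}
The vectors $\bn(t)$ run through the normal circle of a cone with opening angle $\theta$ if and only if
\begin{equation}\label{eq-E1}
E_1(p,w):=(x^2+y^2+1+2xu+2yv)^2-4\tan^2\theta\,(u^2+v^2)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $k=|c|^2-|w|^2=|p|^2+2p\cdot w$ and $\bA=(2c,1-k)\in\R^3$. The equation $|q|^2-2c\cdot q+k=0$ of our circle can be rewritten as $\bA\cdot\bN(q)=(1+k)(1+|q|^2)$. So $\bn(t)$ runs through the section of the unit sphere by the plane $\bA\cdot\bX=1+k$. Since $|\bA|^2=(1+k)^2+4|w|^2$, this plane has distance $\sin\theta$ from the origin exactly when $(1+k)^2=4|w|^2\tan^2\theta$.
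\end{proof}

\subsection*{Reconstruction of a cone}

\begin{proposition}\label{prop-cone}
Assume (*). For a point $\br(p)$ of $\Phi$ the following conditions are equivalent:
\begin{enumerate}
\item some cone with opening angle $\theta$, whose normal circle misses $(0,0,-1)$, is tangent to $\Phi$ along a curve containing $\br(p)$;
\item for some solution $w$ of~\eqref{eq-E1}, we have $\dddot z+\dot z=0$ on an interval of positive length containing $t=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
On the circle~\eqref{eq-circle}, $|p(t)|^2$ is an affine function of $p(t)$. Hence $\bN(p(t))=\bN_0+\bN_1\cos t+\bN_2\sin t$ with constant vectors $\bN_j$. The tangent plane of $\Phi$ with normal $\bn(t)$ therefore contains a point $\bv$ if and only if
\begin{equation}\label{eq-vertex}
-2z(t)=\bv\cdot\bN_0+(\bv\cdot\bN_1)\cos t+(\bv\cdot\bN_2)\sin t .
\end{equation}

$1\Rightarrow2$. The normal circle projects stereographically to a circle through $p$. Let $p+w$ be its center; then~\eqref{eq-E1} holds by Proposition~\ref{prop-angle}. As the Gauss map is locally injective, the normals along the curve form a connected set with more than one point. So they include $\bn(t)$ for all $t$ in an interval containing $0$, possibly as an endpoint. There~\eqref{eq-vertex} holds with $\bv$ the vertex, whence $\dddot z+\dot z=0$.

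$2\Rightarrow1$. By Proposition~\ref{prop-angle}, $\bn(t)$ runs through a circle $\ba\cdot\bn=\sin\theta$. It misses $(0,0,-1)$ and is not a great circle, so $\bN_0,\bN_1,\bN_2$ span $\R^3$. Since $z(t)$ is a linear combination of $1,\cos t,\sin t$ on the interval, there is a unique $\bv$ satisfying~\eqref{eq-vertex} there. For the nonconstant curve $\br(t)=\br(p(t))$, with $t$ small, this gives
\[
(\br(t)-\bv)\cdot\bn(t)=0,\qquad (\br(t)-\bv)\cdot\dot\bn(t)=0;
\]
the second equality is the derivative of the first, because $\dot\br\cdot\bn=0$. The vector $\dot\bn$ is nonzero and orthogonal to $\ba$ and $\bn$, hence parallel to $\ba\times\bn$. Thus the tangent plane of $\Phi$ at $\br(t)$ touches the cone with vertex $\bv$ and axis vector $\ba$ at the point $\br(t)$.
\end{proof}

\section{Functions that are trigonometric along a circle through each point}\label{sec-circles}

It remains to decide when condition~2 of Proposition~\ref{prop-cone} holds. In this section $f$ is any $C^4$ function on $D$.

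\subsection*{Derivation of the system}

The other two equations of the system are
\begin{align}
E_2(p,w):={}&f_{xxx}v^3-3f_{xxy}v^2u+3f_{xyy}vu^2-f_{yyy}u^3
+3(f_{xx}-f_{yy})uv+3f_{xy}(v^2-u^2)=0,\label{eq-E2}\\
E_3(p,w):={}&f_{xxxx}v^4-4f_{xxxy}v^3u+6f_{xxyy}v^2u^2-4f_{xyyy}vu^3+f_{yyyy}u^4\notag\\
&+6uv^2f_{xxx}+6v(v^2-2u^2)f_{xxy}+6u(u^2-2v^2)f_{xyy}+6u^2vf_{yyy}\notag\\
&+3(u^2-v^2)(f_{xx}-f_{yy})+12uvf_{xy}=0.\label{eq-E3}
\end{align}

\begin{proposition}\label{prop-system}
Along the circle~\eqref{eq-circle}, the functions $e_j(t)=E_j(p(t),w(t))$ satisfy
\[
e_1=\mathrm{const},\qquad e_2=\dddot z+\dot z,\qquad e_3=\dot e_2 .
\]
\end{proposition}

\begin{proof}
The value $E_1=(1+|c|^2-|w|^2)^2-4|w|^2\tan^2\theta$ depends only on the center and the radius. Put $\tau=-iw=(v,-u)$. Along the circle, $\dot p=\tau$, $\dot\tau=w$, and $\dot w=-\tau$. Hence
\begin{align*}
\dot z&=df(\tau),\qquad \ddot z=d^2f(\tau,\tau)+df(w),\\
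\dddot z+\dot z&=d^3f(\tau,\tau,\tau)+3\,d^2f(\tau,w),\\
\tfrac{d}{dt}(\dddot z+\dot z)&=d^4f(\tau,\tau,\tau,\tau)+6\,d^3f(\tau,\tau,w)+3\,d^2f(w,w)-3\,d^2f(\tau,\tau).
\end{align*}
Written in coordinates, the last two right-hand sides are $E_2$ and $E_3$.
\end{proof}

\subsection*{Propagation along the circle}

Let $\nabla$ denote the gradient in the variable $w=(u,v)$. A solution of the system is \emph{nonmultiple} if the Jacobian
\[
J=\det(\nabla E_1,\nabla E_2)
\]
does not vanish at it.

\begin{proposition}\label{prop-key}
Let $W\colon D\to\R^2$ be continuous, and let $E_j(q,W(q))=0$ for all $q\in D$ and $j=1,2,3$. If the solution $w=W(p)$ at a point $p$ is nonmultiple, then $\dddot z+\dot z=0$ for all small $t$.
\end{proposition}

\begin{proof}
Put $\delta(t)=w(t)-W(p(t))$. Since $E_j(p(t),\cdot\,)$ vanishes at $W(p(t))$, the fundamental theorem of calculus gives
\begin{equation}\label{eq-hadamard}
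e_j(t)=g_j(t)\cdot\delta(t),\qquad\text{where}\quad
g_j(t)=\int_0^1\nabla E_j\bigl(p(t),\,w(t)-\xi\,\delta(t)\bigr)\,d\xi\in\R^2 .
\end{equation}
The $g_j$ are continuous, because $E_j$ is a polynomial in $w$ with coefficients continuous in $p$. Since $\delta(0)=0$, we have $\det(g_1(0),g_2(0))=J\ne0$. So for small $t$ we can write $g_3=\mu g_1+\lambda g_2$ with continuous functions $\mu,\lambda$. Take the scalar product with $\delta$. As $e_1\equiv0$ and $e_3=\dot e_2$ by Proposition~\ref{prop-system}, we obtain
\[
\dot e_2=e_3=\mu e_1+\lambda e_2=\lambda e_2 .
\]
Therefore $\dddot z+\dot z=e_2(t)=e_2(0)\exp\int_0^t\lambda=0$.
\end{proof}

\section{Surfaces enveloped by congruent cones}\label{sec-main}

\subsection*{The characterization}

\begin{theorem}[characterization of envelopes of cones, {\cite[Theorem~16]{SBBP}}]\label{th-main}
Let $\Phi$ and $f$ satisfy (*).

Suppose that every point of $\Phi$ lies on a curve along which $\Phi$ is tangent to a cone with opening angle $\theta$, and that no tangent plane of this cone is orthogonal to $(0,0,-1)$. Then the system~\eqref{eq-E1}, \eqref{eq-E2}, \eqref{eq-E3} has a nonzero real solution $(u,v)$ at every $(x,y)\in D$.

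Suppose, conversely, that the system has a real solution $(u,v)$ which is continuous on $D$ and everywhere nonmultiple. Then every point of $\Phi$ lies on a continuous curve along which $\Phi$ is tangent to a cone with opening angle $\theta$.
\end{theorem}

\begin{proof}
In the first part, Propositions~\ref{prop-cone} and~\ref{prop-system} give, for each $p\in D$, a vector $w\neq0$ such that $e_1=e_2=0$ on an interval containing $0$. Then $e_3=\dot e_2=0$ there too; now set $t=0$. In the second part, Proposition~\ref{prop-key} verifies condition~2 of Proposition~\ref{prop-cone} at every point.
\end{proof}

\subsection*{Two details of the statement}

\begin{remark}\label{rem-jacobian}
In~\cite[Remark~14]{SBBP}, nonmultiplicity is expressed by writing out the Jacobian, up to a constant factor, as $\frac13(\tilde u\,\partial_vE_2-\tilde v\,\partial_uE_2)$. For this to be the Jacobian one needs
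\[
(\tilde u,\tilde v)=\tfrac14\nabla E_1=(x^2+y^2+1+2xu+2yv)\,(x,y)-2\tan^2\theta\,(u,v).
\]
The formula printed there has $4\tan^2\theta$ in place of $2\tan^2\theta$. We follow the definition that~\cite{SBBP} gives in words and uses in the proof. Example~\ref{ex-multiple} shows that the misprinted expression would not suffice.
\end{remark}

\begin{remark}\label{rem-vertex}
Our cones contain their vertices, whereas a footnote in~\cite[\S4]{SBBP} removes the vertex. This does not affect the first part of the theorem. With vertices removed, the second part holds outside a closed nowhere dense subset of $\Phi$, and by Example~\ref{ex-vertex} exceptional points do occur.

Indeed, the vertex $\bv(p)$ of the cone constructed at $\br(p)$ solves the nondegenerate linear system given by~\eqref{eq-vertex} and its first two derivatives at $t=0$. So $\bv(p)$ is continuous, and the set where $\br(p)=\bv(p)$ is closed. Outside this set, a short piece of the curve avoids the vertex. Further, $e_1=e_2=0$ and~\eqref{eq-hadamard} give $\delta(t)=0$, so the points $p(t)$ all produce the same circle and the same vertex. If $\br(p)=\bv(p)$, it follows that $\br(p(t))\ne\br(p)=\bv(p(t))$ for small $t\ne0$. Hence the set has no interior points.
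\end{remark}

\section{Examples}\label{sec-examples}

Both examples are small surface patches, obtained from a smooth function $f$ as follows. Define $\br(p)$ by the linear equations $\bN\cdot\br=-2f$, $\bN_x\cdot\br=-2f_x$, $\bN_y\cdot\br=-2f_y$. Differentiation gives $\bN\cdot d\br=0$ and $d\bN\cdot d\br=-2(d^2f-r_3I)$. So $\br$ parametrizes a surface satisfying (*) near any point where the matrix $d^2f-r_3I$ is invertible. Invertibility can always be arranged: adding $C(1+|p|^2)$ to $f$ keeps $E_1,E_2,E_3$ unchanged and adds $2C(1+n_3)I$ to the matrix.

\begin{example}\label{ex-vertex}
\emph{Contact at the vertex.} We modify~\cite[Example~10]{SBBP}. Let $\tan^2\theta=\frac12$ and, near $p=(1,0)$,
\[
f=\frac{y^2}{x^2+y^2}-\frac{(x-1)^2+y^2}{2}=\frac{y^2-(x^2+y^2-x)^2}{2(x^2+y^2)} .
\]
Then $\br(p)=0$ and $d^2f=\operatorname{diag}(-1,1)$ at $p$, so (*) holds. On a circle through the origin, $\arg p(t)=t/2+\mathrm{const}$, whence $\dddot z+\dot z=0$. Such circles of radius $1/\sqrt2$ satisfy~\eqref{eq-E1} and provide a continuous solution of the system near $p$. At $p$ itself,
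\[
E_1=4(1+u)^2-2(u^2+v^2),\quad E_2=-6uv(1+2u),\quad E_3=6(1+2u)\bigl(v^2(1+6u)-u^2(1+2u)\bigr).
\]
The only solutions are $(-\frac12,\pm\frac12)$, with $J=6$. Thus the second part of Theorem~\ref{th-main} applies on a small disk. But $f$ vanishes on both corresponding circles $x^2+y^2=x\pm y$, so by~\eqref{eq-vertex} both cones have their vertex at $0=\br(p)$.

No other cone with this opening angle is tangent along a curve containing $\br(p)$. Its normal circle would pass through $(0,0,-1)$ and project to a line through $p$ along which $f$ is a polynomial. As $y^2/(x^2+y^2)$ is bounded, the line would be $y=0$, which is the projection of a great circle.
\end{example}

\begin{example}\label{ex-multiple}
\emph{A multiple solution without cones.} Let $\theta=\pi/4$. Take a small disk $D$ on which $s=|p|^2$ is small and positive, and put $\sigma=(1+s)/2$. Let $\eta_0(s)=-s-2s^2+\dots$ be the small root of $\eta_0^2+(1-s)\eta_0+s=0$. Let $f=F(s)$, where $F''$ is a nonzero solution of the linear ODE
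\[
4\sigma\eta_0F'''=3(1-2\eta_0)F''.
\]
With $\eta=p\cdot w/|w|$, equation~\eqref{eq-E1} reads $|w|=\sigma/(1-\eta)$. Along a circle satisfying it, we have $\dot s^2=4|w|^2(s-\eta^2)$, $\ddot s=2|w|^2(\sigma+\eta-\eta^2)/\sigma$, and $\dddot s+\dot s=0$. Hence
\[
E_2=\dot s\,(F'''\dot s^2+3F''\ddot s)=-\frac{3F''|w|^2}{\sigma\eta_0}\;\dot s\,(\eta-\eta_0)^2\qquad\text{whenever }E_1=0 .
\]
Since $\eta_0^2<s$, the equations $E_1=0$, $\eta=\eta_0$ have a continuous solution $w=W(p)$, not parallel to $p$. Because of the squared factor, it satisfies $E_2=E_3=J=0$.

Suppose that $E_1=E_2=0$ along an arc of a circle~\eqref{eq-circle}. Its radius is close to $\frac12$, so its center is not the origin, and the zeros of $\dot s$ are isolated. Then $\eta=\eta_0$ along the arc, and the constant radius equals $\sigma/(1-\eta_0)=\frac12-s^2+\dots$. This is impossible, because $s$ varies. A normal circle through $(0,0,-1)$ stays in the lower hemisphere, so its projection misses $D$. By Proposition~\ref{prop-cone}, no cone with opening angle $\pi/4$ is tangent to the surface along a curve. Thus the converse fails for multiple solutions, the case raised in~\cite[Problem~15]{SBBP}.

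At the solution $W$, the misprinted expression of Remark~\ref{rem-jacobian} equals $-\frac23\det(w,\nabla E_2)$, and this is nowhere zero. Indeed, $\nabla E_2$ is parallel to $\nabla E_1=8(|w|p-w)$, which is not parallel to $w$. Also $\nabla E_2\ne0$, because Euler's identity gives $w\cdot\nabla E_2=-3\,d^2f(\tau,w)=-12F''\,(p\cdot\tau)(p\cdot w)\ne0$.
\end{example}

\section{Conclusion and future research}\label{sec-conclusion}

The characterization rests on two linear facts. The tangent planes along a normal circle share a point exactly when $\dddot z+\dot z=0$, and near a nonmultiple solution the quantity $\dddot z+\dot z$ obeys a homogeneous linear ODE. The second fact uses only continuity and the relations of Proposition~\ref{prop-system}, not the explicit form of the equations. It would be natural to try the same argument on the converse problems for cylinders and spheres posed in~\cite[\S8]{SBBP}. Another question is which additional equation singles out the envelopes among the surfaces with a multiple solution.

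\end{document}
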